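\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\SH}{\mathsf{SH}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\MGL}{\mathsf{MGL}}
\newcommand{\KGL}{\mathsf{KGL}}
\newcommand{\MZ}{\mathsf{M}\mathbf{Z}}
\newcommand{\pic}{\mathrm{pic}}
\newcommand{\gl}{\mathrm{gl}_1}
\newcommand{\slo}{\mathrm{sl}_1}
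\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\et}{\mathrm{et}}

\title{Optimal gradings for cellular motivic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
By a theorem of Spitzweck, the cellular modules over a strongly periodizable motivic $E_\infty$-ring spectrum are the modules over a $\Z$-graded $E_\infty$-ring spectrum. We prove that periodizability can be dropped, over every base, if $\Z$ is thickened to the image-of-$J$ spectrum. Away from $2$ this is the coarsest grading with this property. More generally we determine which gradings work over a given base. The answer is complete for all bases after inverting $2$. It is complete integrally for all bases with a real point, in particular for $\Spec \Z$, and for all bases over $\Z[\sqrt{-1}]$ or over a finite field. We also show that an orientation is no substitute for a periodization.
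\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Sp} Spitzweck identified the tensor category $\D(E)_\caT$ of cellular modules over a motivic $E_\infty$-ring spectrum $E$ with the modules over a $\Z$-graded $E_\infty$-ring spectrum, provided that $E$ is strongly periodizable. This covers the commutative $\MGL$-algebras, but not the sphere spectrum over $\Z$. Heine \cite{He} proved that the conclusion holds for every $E$ over $\C$. He also proved that it holds for every $E$ over any base if the group $\Z$ is replaced by $\Omega^\infty\bS$, the infinite loop space of the sphere spectrum. This grading is used in \cite{BBX} as well. Its homotopy groups are all the stable stems, and we ask how much of it is needed.

We call a spectrum $\Lambda$ a \emph{grading} if it is obtained from $\bS$ by attaching cells of dimension at least $2$. The extreme cases are $\Z$ and $\bS$. A \emph{$\Lambda$-graded model} of $E$ is an $\Omega^\infty\Lambda$-graded $E_\infty$-ring spectrum whose modules are equivalent to $\D(E)_\caT$ as a symmetric monoidal $\infty$-category. No condition is put on the equivalence.

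Theorem (\ref{j-th}) says that every $E$ over every base has a $j$-graded model, where $j$ is the connective image-of-$J$ spectrum. The homotopy groups of $j$ are known. The group $\pi_{4k-1}j$ is cyclic of order $w_k$, the denominator of $B_{2k}/4k$, and the other higher groups have order at most $4$. By corollary (\ref{optimal}) this is optimal away from $2$: after inverting $2$, a grading works for all $E$ and all bases if and only if it maps to $j$ at each odd prime, compatibly with the units. Integrally, any grading that works has an element of order $w_k/2$ in $\pi_{4k-1}$.

Our main result, theorem (\ref{main}), answers the question over a given base $S$. Let $H_\ell(S)\subset\Z_\ell^\times$ be the closed subgroup generated by the image of the $\ell$-adic cyclotomic character of $S[1/\ell]$. Consider the following purely topological conditions on $\Lambda$.
\begin{itemize}
\item[$(\mathrm C_\ell)$] For each $u\in H_\ell(S)$ there is a map $\Lambda\to\gl\bS_\ell$ sending $1$ to $u$.
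\item[$(\mathrm R_\ell)$] There is a map $\Lambda\to\pic\,\Fun(BC_2,\Sp_\ell)$ sending $1$ to $S^\sigma$.
\end{itemize}
Here $\Sp_\ell$ denotes the $\ell$-complete spectra, $\bS_\ell$ their unit and $\sigma$ the sign representation. If $S$ has a real point, then all $E$ over $S$ have $\Lambda$-graded models if and only if $(\mathrm C_\ell)$ and $(\mathrm R_\ell)$ hold for all primes $\ell$. If $-1\notin H_2(S)$, then the conditions $(\mathrm C_\ell)$ alone are necessary and sufficient. With $2$ inverted, the conditions $(\mathrm C_\ell)$ for odd $\ell$ are necessary and sufficient over every base.

One case is left open. If $S$ has no real point but $-1\in H_2(S)$, our necessary and our sufficient conditions differ by $(\mathrm R_2)$.

One might hope to keep the grading $\Z$ and to ask only that $E$ be oriented. Theorem (\ref{oriented}) shows that this fails, even if $\Z$ is replaced by any grading which is bounded above.

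Several ideas come from earlier work. Invertible objects graded by $\Z$ and by $\tau_{\le n}\bS$ are the strict and $n$-strict Picard elements of \cite{Ca} and \cite{HuL}. The relation between the unit of $K(\Z)$ and the image of $J$ goes back to Quillen and Mitchell \cite{Mit}. Our lower bounds use Rezk's logarithm, which was applied to $J$-homomorphisms by Clausen \cite{Cl}. The \'etale comparison in section \ref{number} follows the pattern of \cite{Le}, \cite{BBX} and \cite{BO}, and the topological model for $\Z[1/2]$ is that of Dwyer and Friedlander \cite{DF}. The recent preprints \cite{BH2} and \cite{Ro} are needed only for the sufficiency part of theorem (\ref{main}) and its consequences.

The text is organized as follows. Sections \ref{prelim} and \ref{conv} list the quoted results and fix terminology. Section \ref{models} contains the general facts on graded models and the theorem on $j$. Section \ref{number} is the technical part; it computes the endomorphisms of the sphere over number rings in positive degrees. Section \ref{class} proves the classification, and section \ref{examples} gives examples.

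\section{Preliminaries}\label{prelim}

We work with $\infty$-categories. As in \cite{Sp}, base schemes are Noetherian of finite Krull dimension. We write $\unit$ for the unit of $\SH(S)$, $T=S^{2,1}$, and $\Gamma(S,X)$ for the spectrum of maps $\unit\to X$. The category $\D(E)_\caT$ is the localizing subcategory of $E$-modules generated by the $\Sigma^{a,b}E$. A \emph{real point} of $S$ is a point with formally real residue field. We use the following results.

\smallskip
\noindent\textbf{(P1)} The twist on $S^{0,1}\wedge S^{0,1}$ is $\langle-1\rangle$, which is $1$ if $-1$ is a square. We have $\unit[1/2]=\unit^+\times\unit^-$. On $\unit^+$ we have $\langle-1\rangle=1$, and the Hopf map $\eta\colon S^{1,1}\to\unit$ is zero. On $\unit^-$ both $\eta$ and $\rho\colon\unit\to S^{1,1}$ are invertible. By \cite{Ba1}, $\unit^-=0$ if $S$ has no real point, and $\SH(k)[\rho^{-1}]\simeq\Sp$ for real closed $k$. The resulting real realization sends $S^{a,b}$ to $S^{a-b}$.

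\smallskip
\noindent\textbf{(P2)} The spectrum $\Gamma(S,S^{b,b})$ is $(-\dim S)$-connective for all $b\in\Z$ \cite[Theorem V]{Dr}.

\smallskip
\noindent\textbf{(P3)} Let $\MZ$ be the motivic cohomology spectrum of \cite{Sp2}; it is stable under base change. Let $U$ be the spectrum of a field or an open subscheme of the spectrum of a number ring, with $\ell$ invertible. For $b\ge0$, $\Gamma(U,\Sigma^{0,b}\MZ/\ell)$ is the Zariski hypercohomology of $\tau^{\le b}R\epsilon_*\mu_\ell^{\otimes b}$, where $\epsilon$ is the change of topology \cite{Ge}. For a finite field $k$ of characteristic $\ell$, $\Gamma(k,\Sigma^{0,b}\MZ/\ell)$ is $\F_\ell$ if $b=0$ and zero otherwise \cite{GL}.

\smallskip
\noindent\textbf{(P4)} Over every base $\MZ\simeq\MGL/(t_1,t_2,\dots)$, with $t_i$ of degree $(2i,i)$. Over a finite field of characteristic $2$ we have $\Gamma(k,S^{0,b}/2)=0$ for $b>0$. See \cite[\S1.2]{BH2}; the second statement is read off from the formula for the stable stems given there. In characteristic $0$ the first is the theorem of Hopkins, Morel and Hoyois.

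\smallskip
\noindent\textbf{(P5)} Over a field of characteristic not $2$ and of finite virtual $2$-cohomological dimension, $\unit/2$ is $\eta$-complete \cite[Theorem 5.1]{BH1}. That is, the limit of the $S^{b,b}/2$ along $\eta$ is zero.

\smallskip
\noindent\textbf{(P6)} Let $V$ be the localization of a number ring at a maximal ideal and $i$ the inclusion of its closed point. The purity transformation $\Sigma^{-2,-1}i^*X\to i^!X$ of \cite{DJK} is an isomorphism on bigraded homotopy groups for $X=\MZ$ \cite{Sp2} and for $X=\unit[\eta^{-1}]$ \cite{Ro}.

\smallskip
\noindent\textbf{(P7)} By \'etale rigidity (\cite{Ba2}, \cite[Theorem 3.1]{BHo2}), \'etale localization gives a symmetric monoidal left adjoint $r_\ell$ from $\SH(S)$ to $\ell$-complete hypersheaves of spectra on $S[1/\ell]_\et$, natural in $S$. We write $\Gamma_\et(S,X)$ for the global sections of $r_\ell X$. The stalks of $r_\ell S^{0,1}$ are $\bS_\ell$, with $\pi_0=\Z_\ell(1)$, and $r_\ell(\Sigma^{0,b}\MZ/\ell)=\mu_\ell^{\otimes b}$. For odd $\ell$ we have $r_\ell\unit^-=0$. Over $\C$ and $\R$, $r_\ell$ is the completed Betti realization, in the second case with the action of complex conjugation. So $r_\ell S^{0,1}=S^{\sigma-1}$ over $\R$, and by naturality over any real closed field.

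\smallskip
\noindent\textbf{(P8)} Let $F$ be a number field, $U\subset\Spec\caO_F[1/\ell]$ open and nonempty, and $M$ an $\ell$-power torsion \'etale sheaf. Then $H^i(U,M)\to\bigoplus_{F\to\R}H^i(\R,M)$ is bijective for $i\ge3$ \cite[Chapter II]{Mi}. In particular $U$ is \'etale locally of finite cohomological dimension, so Postnikov towers of $\ell$-power torsion hypersheaves converge.

\smallskip
\noindent\textbf{(P9)} By Lin's theorem \cite{Li}, $\bS_2^{tC_2}\simeq\bS_2$, and $\bS_2^{hC_2}$ is the $2$-completion of the genuine fixed points of the sphere. So $\pi_0\bS_2^{hC_2}=\Z_2[t]/(t^2-2t)$, and the higher homotopy groups are finite. By \cite{HO}, Betti realization identifies $\Gamma(\R,\unit)$ with these genuine fixed points. Hence $\Gamma(\R,\unit/2)\simeq\Gamma_\et(\R,\unit/2)$.

\smallskip
\noindent\textbf{(P10)} Thom spaces give a map of spectra $K(\Z)\to\pic\,\SH(\Z)$ sending $1$ to $T$ \cite[\S16.2]{BHo1}. By the Quillen--Lichtenbaum theorem (see \cite{CM}), the fibre of $K(\Z)/\ell\to L_{K(1)}K(\Z)/\ell$ has no homotopy in degrees $\ge4$.

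\smallskip
\noindent\textbf{(P11)} For an $E_\infty$-ring $R$ there is a natural map $\log_\ell\colon\gl R\to L_{K(1)}R$, which is a $K(1)$-equivalence. For $u\in\Z_\ell^\times=\pi_0\gl\bS_\ell$, the image of $\log_\ell u$ in $\pi_0KU_\ell=\Z_\ell$ is $\frac1\ell\log u^{\ell-1}$ \cite[Theorem 1.9]{Re}.

\section{Conventions}\label{conv}

A \emph{grading} is a spectrum $\Lambda$ with a map $\bS\to\Lambda$ whose fibre $\Phi$ is $1$-connective. Thus $\pi_0\Lambda=\Z$, and $\pi_1\Lambda$ is generated by the topological Hopf map $\eta_{\rm top}$.

An element $x\in\pi_0X$ \emph{extends over $\Lambda$} if some map $\Lambda\to X$ sends $1$ to $x$. Equivalently, the composite
$$o(x)\colon\Phi\to\bS\xrightarrow{x}X$$
is null. Such elements form a subgroup of $\pi_0X$. The map $o(x)$ lifts uniquely to $\tau_{\ge1}X$. If it is zero on $\pi_1$, it lifts uniquely to $\tau_{\ge2}X$. We call $\Lambda$ \emph{small} if $\pi_i\Lambda$ is finite for $i>0$. Then $\Phi$ is the sum of its $\ell$-primary parts $\Phi_\ell$, and $o(x)$ is null if and only if all its restrictions $o_\ell(x)$ to the $\Phi_\ell$ are.

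Let $\caC$ be stable and symmetric monoidal, and let $R$ be the endomorphism ring of its unit. Then $\tau_{\ge1}\pic\,\caC=\Sigma\gl R$ and $\tau_{\ge2}\pic\,\caC=\Sigma\slo R$. For invertible $L$, the product $\eta_{\rm top}\cdot L$ is the twist on $L\otimes L$. If $o_\ell(L)$ is zero on $\pi_1$, we view it in $[\Phi_\ell,\Sigma\slo R]$. We say that it \emph{vanishes in} a commutative $R$-algebra $R'$ if its image in $[\Phi_\ell,\Sigma\slo R']$ is zero.

We write $\bS_\ell(u)\in\Fun(B\Z,\Sp_\ell)$ for the sphere with monodromy $u\in\Z_\ell^\times$. The base point of the circle gives a splitting
\begin{equation}\label{circle}
\pic\,\Fun(B\Z,\Sp_\ell)\simeq\pic\,\Sp_\ell\times\gl\bS_\ell,\qquad \Sigma^a\bS_\ell(u)\mapsto(a,u).
\end{equation}
The spectrum $\gl\bS_\ell$ is the product of the finite group $\mu_{\ell-1}$ and an $\ell$-complete spectrum. So the elements of $\Z_\ell^\times$ which extend over $\Lambda$ form a $\widehat\Z$-submodule, that is, a closed subgroup.

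Let $j_\ell=\tau_{\ge0}L_{K(1)}\bS$ for odd $\ell$, and let $j_2$ be the fibre of $\psi^3-1\colon ko_2\to\tau_{\ge4}ko_2$. The grading $j$ is the pushout of $\bS\leftarrow\tau_{\ge1}\bS\to\bigoplus_\ell\tau_{\ge1}j_\ell$. It is small, and its $\ell$-completion is $j_\ell$. The fibre of $\bS\to j$ is $6$-connective and $K(1)$-acyclic at every prime.

The group $H_\ell(S)$ is the closed subgroup of $\Z_\ell^\times$ generated by the images of the cyclotomic characters $\chi$ on the \'etale fundamental groups of the components of $S[1/\ell]$. For odd $\ell$ we define $0\le n_\ell(S)\le\infty$ by
$$H_\ell(S)\cap(1+\ell\Z_\ell)=1+\ell^{\,n_\ell(S)+1}\Z_\ell,\qquad\text{where }\ell^\infty=0.$$
When a prime $\ell$ is fixed, $\unit'$ denotes $\unit^+$ if $\ell$ is odd and $\unit$ if $\ell=2$.

\section{Graded models for $E_\infty$-algebras}\label{models}

Let $\Sp^\Lambda=\Fun(\Omega^\infty\Lambda,\Sp)$, with the Day convolution.

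\begin{definition}
A \emph{$\Lambda$-graded model} of $E$ is a commutative algebra $A$ in $\Sp^\Lambda$ with a symmetric monoidal equivalence $\mathrm{Mod}_A(\Sp^\Lambda)\simeq\D(E)_\caT$. A \emph{generator} is an invertible object of $\D(E)_\caT$ whose integral tensor powers generate it as a localizing subcategory.
\end{definition}

In this language $E$ is strongly periodizable if and only if the generator $T\wedge E$ extends over $\Z$. The next lemma is the formal part of the theorems of \cite{Sp} and \cite{He}.

\begin{lemma}\label{rep}
$E$ has a $\Lambda$-graded model if and only if some generator extends over $\Lambda$. In this case every commutative $E$-algebra and every base change of $E$ has one as well.
\end{lemma}

\begin{proof}
A map $\Lambda\to\pic\,\D(E)_\caT$ induces a symmetric monoidal left adjoint $\Sp^\Lambda\to\D(E)_\caT$. The source is generated by compact invertible objects. If $1$ maps to a generator, these go to compact generators. So the right adjoint $G$ is conservative, preserves colimits and satisfies the projection formula. By \cite[Proposition 5.29]{MNN}, $A=G(E)$ is a model.

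Conversely, the shifts of a model $A$ define a map $\Lambda\to\pic\,\mathrm{Mod}_A$, and they generate $\mathrm{Mod}_A$. The last claim holds because extension of scalars and base change preserve generators.
\end{proof}

\begin{theorem}\label{j-th}
The object $T\in\SH(\Z)$ extends over $j$. Hence every motivic $E_\infty$-ring spectrum $E$ over every base $S$ has a $j$-graded model, whose value in degree $n$ is $\Gamma(S,\Sigma^{2n,n}E)$.
\end{theorem}

\begin{proof}
Take $\Lambda=j$. Since $\Phi_\ell$ is $K(1)$-acyclic, every map $\Phi_\ell\to K(\Z)$ lifts to the fibre $N$ of $K(\Z)\to L_{K(1)}K(\Z)$. It then lifts to $\tau_{\ge6}N$. By (P10) $\ell$ acts invertibly on $\tau_{\ge6}N$, whereas $\Phi_\ell[1/\ell]=0$. So the map is null. Thus $1\in K_0(\Z)$ extends over $j$, and so does $T$ by (P10). Apply lemma (\ref{rep}) to $T^{-1}\wedge E$.
\end{proof}

The following lemma will let us replace the motivic sphere by its \'etale realization.

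\begin{lemma}\label{units}
Let $f\colon R\to R'$ be a map of $E_\infty$-rings such that $\mathrm{fib}(f)/\ell$ has no homotopy in positive degrees. For small $\Lambda$ the map $[\Phi_\ell,\Sigma\slo R]\to[\Phi_\ell,\Sigma\slo R']$ is injective.
\end{lemma}

\begin{proof}
Let $N$ and $N'$ be the cofibres of $\slo f$ and of $f$. By assumption $\pi_iN'$ is uniquely $\ell$-divisible for $i\ge2$, and $\pi_1N'$ has no $\ell$-torsion. The pointed spaces $\Omega^\infty\slo R$ and $\Omega^\infty\tau_{\ge1}R$ are naturally equivalent. So $\pi_iN\cong\pi_iN'$ for $i\ge2$, and $\pi_1N\subset\pi_1N'$. Hence $[\Phi_\ell,\tau_{\ge2}N]=0$ and $[\Phi_\ell,\tau_{\le1}N]=\mathrm{Hom}(\pi_1\Phi_\ell,\pi_1N)=0$. Thus $[\Phi_\ell,N]=0$.
\end{proof}

\section{The sphere spectrum over number rings}\label{number}

Let $\caC_r\subset\SH(S)$ be generated under colimits and extensions by the $S^{a,b}$ with $b\ge0$ and $a-b\ge r$. An exact functor $D\colon\SH(S)\to\Sp$ is \emph{bounded} if there is a $c$ such that $D$ sends each $\caC_r$ to $(r-c)$-connective spectra. A \emph{cell spectrum} here is obtained by attaching a sequence of cells $S^{a,b}$ with $b\ge0$ and $a-b\to\infty$. If $D$ is bounded and $X$ is a cell spectrum, then $\pi_iD(X)$ is computed by a finite subcomplex. Therefore
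\begin{equation}\label{cells}
\pi_iD(X)=0\quad\text{if $\pi_iD(S^{a,b})=0$ for all cells $S^{a,b}$ of $X$.}
\end{equation}

By the Schubert decomposition, $\MGL$ is a cell spectrum with one cell $S^{2w,w}$ for each partition of $w$. The first two cells form $\unit/\eta$. Killing the $t_i$ adds cells $S^{2w+k,w}$ with $w\ge k\ge1$. There are finitely many for each $w$, and just one for $w=1$. So by (P4) the fibre $I$ of $\unit/\eta\to\MZ$ is a cell spectrum whose cells satisfy $b\ge1$ and $a-b\ge1$. Its only cell with $b=1$ is $S^{2,1}$.

\begin{lemma}\label{devissage}
Let $D$ be bounded, with $D(\Sigma^{0,b}\MZ)=0$ for all $b\ge0$. Then $D(S^{0,b}/\eta)=0$ for all $b\ge0$.
\end{lemma}

\begin{proof}
The functor $D'(X)=D(X/\eta)$ satisfies the same hypotheses. Suppose that $D'(S^{b,b})$ is $r$-connective for all $b\ge0$; this holds for some $r$. Then $D'(S^{b,b}/\eta)\simeq D'(S^{b,b}\wedge I)$ is $(r+1)$-connective by (\ref{cells}). Since $\eta^2$ acts as zero on $\unit/\eta$, the spectrum $D'(S^{b,b})$ is a retract of $D'(S^{b,b}/\eta^2)$. The latter is an extension of $D'(S^{b,b}/\eta)$ by $D'(S^{b+1,b+1}/\eta)$. So $D'(S^{b,b})$ is $(r+1)$-connective, and we conclude by induction.
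\end{proof}

\begin{lemma}\label{purity}
In the situation of (P6), the purity transformation is an isomorphism on bigraded homotopy groups for $X=\unit$.
\end{lemma}

\begin{proof}
Let $D(X)$ be the global sections of its cofibre. The sections of $i^!X$ are the fibre of $\Gamma(V,X)\to\Gamma(\mathrm{Frac}\,V,X)$. So $D$ preserves colimits, and each $D\circ\Sigma^{b,b}$, $b\in\Z$, is bounded by (P2). By (P6) and lemma (\ref{devissage}), $D(S^{b,b}/\eta)=0$ for all $b\in\Z$. Hence $D(S^{b,b})\simeq D(\unit[\eta^{-1}])$, which is zero by (P6).
\end{proof}

\begin{proposition}\label{comparison}
Let $F$ be a number field, $Y=\Spec\caO_F$ and $\ell$ any prime. The fibre of $\Gamma(Y,\unit'/\ell)\to\Gamma_\et(Y,\unit/\ell)$ has no homotopy in positive degrees.
\end{proposition}

\begin{proof}
For a scheme $Z$ let $\Delta_Z(X)$ be the fibre of $\Gamma(Z,\unit'\wedge X/\ell)\to\Gamma_\et(Z,X/\ell)$. For odd $\ell$ put $\Delta=\Delta_Y$. For $\ell=2$ let $\Delta$ be the fibre of $\Delta_Y\to\bigoplus_{F\to\R}\Delta_\R$. By (P9) we have $\Delta(\unit)\simeq\Delta_Y(\unit)$.

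\emph{Step 1: $\Delta$ is bounded.} The motivic terms are bounded by (P2). For $X\in\caC_r$ the sheaf $r_\ell X/\ell$ is $r$-connective. So by (P8) the functor $\Gamma_\et(Y,-/\ell)$ is bounded for odd $\ell$. For $\ell=2$ the same holds for the fibre of
\begin{equation}\label{relative}
\Gamma_\et(Y,-/2)\to\bigoplus_{F\to\R}\Gamma_\et(\R,-/2).
\end{equation}

\emph{Step 2: $\Delta(\Sigma^{0,b}\MZ)$ is zero for $b\ge2$, and lies in degrees $\le-2$ for $b=0,1$.} First replace $Y$ by $U=Y[1/\ell]$. By (P3), $\Delta_U(\Sigma^{0,b}\MZ)$ is the desuspension of the hypercohomology of $\tau^{>b}R\epsilon_*\mu_\ell^{\otimes b}$. So it lies in degrees $\le-b-2$, and the same holds over $\R$. For $i\ge3$ the Zariski sheaf $R^i\epsilon_*\mu_\ell^{\otimes b}$ is constant with value $\bigoplus_{F\to\R}H^i(\R,\mu_\ell^{\otimes b})$ by (P8), hence flasque. This proves the claim for $U$.

By (P6), passing from $U$ to $Y$ adds the terms $\Gamma(\kappa(v),\Sigma^{-2,b-1}\MZ/\ell)$ for $v\mid\ell$. By (P3) they vanish unless $b=1$, and then they lie in degree $-2$.

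\emph{Step 3: $\Delta(S^{b,b})=0$ for $b\ge2$.} Apply lemma (\ref{devissage}) to $\Delta\circ\Sigma^{2,2}$. It shows that $\eta\colon\Delta(S^{b+1,b+1})\to\Delta(S^{b,b})$ is an equivalence for $b\ge2$. For odd $\ell$ this map is zero, and we are done.

Let $\ell=2$. We have to show that $\lim_b\Delta(S^{b,b})=0$. Consider first a finite field $k$ of odd characteristic in place of $Y$. The arguments so far apply to $\Delta_k$. The limit vanishes by (P5) and because $\Gamma_\et(k,S^{b,b}/2)$ is $(b-1)$-connective. Hence $\Gamma(k,S^{b,b}/2)$ is $(b-1)$-connective for $b\ge2$. By (P4) this also holds for finite fields of characteristic $2$.

Now return to $Y$. By localization and lemma (\ref{purity}) there is a fibre sequence
$$\bigoplus_v\Gamma(\kappa(v),S^{b-2,b-1}/2)\to\Gamma(Y,S^{b,b}/2)\to\Gamma(F,S^{b,b}/2),$$
where $v$ runs over the closed points. The connectivity of the first term tends to infinity with $b$, and the last term has limit zero by (P5). So the middle term has limit zero. The terms $\Gamma(\R,S^{b,b}/2)$ have limit zero by (P5). Finally $r_2S^{b,b}/2$ is $b$-connective, so by (P8) the connectivity of the fibre of (\ref{relative}) on $S^{b,b}$ tends to infinity. This proves the claim.

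\emph{Step 4.} The fibre $I'$ of $\unit\to\MZ$ is a cell spectrum. Its cells have $b\ge2$, except for one $S^{1,1}$ and one $S^{2,1}$. By step 3 and (\ref{cells}) we get $\Delta(\Sigma^{0,1}I')=0$. So $\Delta(S^{0,1})$ lies in degrees $\le-2$ by step 2. By (\ref{cells}) again, $\Delta(I')$ lies in degrees $\le0$. So does $\Delta(\MZ)$, and hence $\Delta(\unit)$.
\end{proof}

Next we describe the \'etale side for cyclotomic fields. For odd $\ell$ let $W\subset\Z_\ell^\times$ be the discrete group generated by $1+\ell$. Put $G=W$, and let $\xi=\bS_\ell(1+\ell)$, a local system on $BW$. For $\ell=2$ let $W=\{\pm1\}\times5^\Z$, and let $G$ be the free product $\{\pm1\}*5^\Z$, with its projection to $W$. In this case $\xi$ is the exterior product $S^{\sigma-1}\boxtimes\bS_2(5)$ on $BW$.

Choose a lift $G\to\mathrm{Gal}(\overline\Q/\Q)$ of $G\to\Z_\ell^\times$ along $\chi$, which for $\ell=2$ sends $-1$ to complex conjugation. For a number field $F$ let $G_F\subset G$ be the subgroup fixing $F$. The stalk of $r_\ell$ at $\overline\Q$ is a symmetric monoidal functor $\SH(\caO_F)\to\Fun(BG_F,\Sp_\ell)$, natural in $F$.

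\begin{lemma}\label{topmodel}
This functor sends $S^{0,1}$ to the pullback of $\xi$. If $F\subset\Q(\mu_{\ell^\infty})$ has $\ell$-power degree, then $\Gamma_\et(\caO_F,\unit)\to\bS_\ell^{BG_F}$ is an equivalence.
\end{lemma}

\begin{proof}
The space $BG$ is $B\Z$ or $BC_2\vee B\Z$. An invertible local system on it is determined by its restrictions to the wedge summands. So the first claim follows from (P7) and (\ref{circle}).

For the second claim, Postnikov towers reduce us to cohomology with coefficients in $\F_\ell$. The group $G$ surjects onto the $\ell$-group $\mathrm{Gal}(F/\Q)$, whose regular representation over $\F_\ell$ is an iterated extension of trivial ones. By Shapiro's lemma we may thus assume $F=\Q$.

For odd $\ell$, $H^1(\Z[1/\ell],\F_\ell)$ is spanned by the class of the cyclotomic $\Z_\ell$-extension, which is nonzero on $G$. The group $H^2$ vanishes by Tate's Euler characteristic formula, and the higher groups vanish by (P8). For $\ell=2$ the group $H^1$ has the basis $-1,2$, which is dual to the two generators of $G$. For $i\ge2$ the group $H^i$ maps isomorphically to $H^i(\R,\F_2)$, by $\mathrm{Br}(\Z[1/2])=\mathrm{Br}(\R)$ and (P8). In both cases this is the cohomology of $BG$.
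\end{proof}

\section{The classification of gradings}\label{class}

\begin{theorem}\label{main}
Let $S$ be a base scheme and $\Lambda$ a grading.
\begin{enumerate}
\item Every $E$ over $S$ in which $2$ is invertible has a $\Lambda$-graded model if and only if $\ell^{\,n_\ell(S)}\in\pi_0j_\ell$ extends over $\Lambda$ for all odd $\ell$.
\item Suppose $-1\notin H_2(S)$. Every $E$ over $S$ has a $\Lambda$-graded model if and only if $(\mathrm C_\ell)$ holds for all $\ell$.
\item Suppose $S$ has a real point. Every $E$ over $S$ has a $\Lambda$-graded model if and only if $(\mathrm C_\ell)$ and $(\mathrm R_\ell)$ hold for all $\ell$.
\item For the remaining $S$ the conditions $(\mathrm C_\ell)$ are necessary, and together with $(\mathrm R_2)$ they are sufficient.
\end{enumerate}
\end{theorem}

We begin with necessity.

\begin{proposition}\label{necessary}
If $\unit$ has a $\Lambda$-graded model over $S$, then $(\mathrm C_\ell)$ holds for all $\ell$. If moreover $S$ has a real point, then $(\mathrm R_\ell)$ holds for all $\ell$. If $\unit[1/2]$ has a $\Lambda$-graded model, then $(\mathrm C_\ell)$ holds for all odd $\ell$.
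\end{proposition}

\begin{proof}
Let $L$ be a generator which extends over $\Lambda$. Since $S^{0,1}$ is compact, it lies in the thick subcategory generated by the powers of $L$.

Let $\gamma$ be a closed zigzag of specializations between geometric points of $S[1/\ell]$. On an invertible sheaf all specialization maps are equivalences. So the stalks along $\gamma$ define an exact symmetric monoidal functor from compact cellular objects to $\Fun(B\Z,\Sp_\ell)$. It sends $L$ to some $\Sigma^a\bS_\ell(v)$, and $v$ extends over $\Lambda$ by (\ref{circle}).

Consider the local systems whose rational homotopy is finite dimensional over $\Q_\ell$, with all eigenvalues of the monodromy in $v^\Z$. They form a thick subcategory. Hence $\chi(\gamma)\in v^\Z$, so $\chi(\gamma)$ extends over $\Lambda$.

In a connected Noetherian scheme any two geometric points are joined by a zigzag of specializations. Applied to connected finite \'etale covers, this shows that the loops $\gamma$ are dense in the fundamental groups. The elements which extend form a closed subgroup, so $(\mathrm C_\ell)$ follows. For odd $\ell$ the same argument applies to $\unit[1/2]$.

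For $(\mathrm R_\ell)$ we may assume that $S$ is the spectrum of a real closed field. Compact cellular $\MZ$-modules have a finite slice filtration. Its associated graded is a symmetric monoidal functor to graded perfect complexes of abelian groups. Therefore $L\wedge\MZ\simeq\Sigma^{a,b}\MZ$ for some $a,b$, and $b=\pm1$ because $L$ is a generator. The \'etale stalk and the real realization of $\MZ$ are nonzero and connective, as one sees from the cells of $\MZ$. So these two functors send $L$ to $\Sigma^a\bS_\ell$ and to $S^{a-b}$. It follows that $\Sigma\bS_\ell\in\Sp_\ell$ extends over $\Lambda$ for every $\ell$. For odd $\ell$ we have $\bS_\ell^{hC_2}=\bS_\ell$, so this proves $(\mathrm R_\ell)$.

Let $\ell=2$. The object $r_2L\in\Fun(BC_2,\Sp_2)$ and its inverse lie in the thick subcategory generated by the spheres $S^{p+q\sigma}$. By (P9) the Tate construction is symmetric monoidal on this subcategory, and it sends $S^{p+q\sigma}$ to $\Sigma^p\bS_2$. So we can choose $p,q$ such that $M=S^{-p-q\sigma}\otimes r_2L$ has underlying spectrum $\bS_2$ and Tate construction $\bS_2$.

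Since $M_{hC_2}$ is connective, a generator of $\pi_0M^{tC_2}$ lifts to an equivariant map $f\colon\bS_2\to M$. In the same way we get $f'\colon\bS_2\to M^{-1}$. The product $ff'$ lies in the local ring $\pi_0\bS_2^{hC_2}$ and maps to a unit of $\pi_0\bS_2^{tC_2}$. So it is a unit, $f$ is an equivalence, and $r_2L\simeq S^{p+q\sigma}$.

The eigenvalue argument above shows that $q$ is odd. Since $S^p$ extends over $\Lambda$, we get $q\cdot o(S^\sigma)=0$. The target $\Sigma\gl\bS_2^{hC_2}$ is $2$-local, so $o(S^\sigma)=0$.
\end{proof}

\begin{lemma}\label{odd}
For odd $\ell$, condition $(\mathrm C_\ell)$ holds if and only if $\ell^{\,n_\ell(S)}\in\pi_0j_\ell$ extends over $\Lambda$.
\end{lemma}

\begin{proof}
Put $n=n_\ell(S)$. By (P11), $\log_\ell\colon\gl\bS_\ell\to j_\ell$ maps $H_\ell(S)$ onto $\ell^n\Z_\ell$. This gives one implication.

For the other, theorem (\ref{j-th}) and proposition (\ref{necessary}) over $\Z$ give a map $j\to\gl\bS_\ell$ sending $1$ to $1+\ell$. Its component in the $\ell$-complete factor extends to $j_\ell$. So if $\ell^n$ extends over $\Lambda$, then so does every element of $1+\ell^{n+1}\Z_\ell$. The factor $\mu_{\ell-1}$ extends over every grading.
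\end{proof}

\begin{proposition}\label{sufficient}
Let $\Lambda$ be small and let $\ell$ be a prime. Assume $(\mathrm C_\ell)$. If $\ell=2$ and $-1\in H_2(S)$, assume also $(\mathrm R_2)$. Then $o_\ell(\Sigma^{0,1}\unit')$ is null in the Picard spectrum of $\unit'$-modules over $S$.
\end{proposition}

\begin{proof}
Put $H=\mu_{\ell-1}H_\ell(S)$. For $n\ge2$ let $H^n=H\cdot(1+\ell^n\Z_\ell)$, and let $F_n\subset\Q(\mu_{\ell^\infty})$ be its fixed field. It has $\ell$-power degree. Put $Y_n=\Spec\caO_{F_n}$ and $W_n=W\cap H^n$.

We first check that the obstructions of $S^{0,1}$ over $Y_n$ and of $\xi$ on $BW_n$ are zero on $\pi_1$. The map $\Phi_\ell\to\bS$ is itself zero on $\pi_1$, unless $\ell=2$ and $\pi_1\Lambda=0$. Assume the latter. For an odd integer $u>0$, the element $\eta_{\rm top}\cdot u\in\pi_1\gl\bS_2$ is the sign of the twist on the square of a set with $u$ elements, namely $(-1)^{u(u-1)/2}$. Hence the kernel of $\eta_{\rm top}$ on $\Z_2^\times$ is $1+4\Z_2$. By $(\mathrm C_2)$ it contains $H$. So $\sqrt{-1}\in F_n$ and $W_n\subset1+4\Z_2$, and both twists are trivial.

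Next we reduce from $S$ to the $Y_n$. By the definition of $H$, the covers $Y_n[1/\ell]$ of $\Spec\Z[1/\ell]$ acquire compatible sections over $S[1/\ell]$. Let $S_n\subset S\times Y_n$ be the reduced closed subscheme formed by this section and the locus $\ell=0$. The finite map $p\colon S_n\to S$ is an isomorphism on reduced schemes over $S[1/\ell]$. The same holds over the locus $\ell=0$, because $\ell$ is totally ramified in $F_n$. By localization and proper base change, $\unit\simeq p_*\unit$. We obtain a ring map
$$R=\operatorname{colim}_n\Gamma(Y_n,\unit')\to\operatorname{colim}_n\Gamma(S_n,\unit')\simeq\Gamma(S,\unit'),$$
which respects the obstruction of $S^{0,1}$. So it is enough to show that this obstruction vanishes in $R$.

Consider the ring maps
$$R\xrightarrow{\ \alpha\ }\operatorname{colim}_n\bS_\ell^{BG_{F_n}}\longleftarrow\operatorname{colim}_n\bS_\ell^{BW_n}\xrightarrow{\ \beta\ }\bS_\ell^{B(W\cap H)}.$$
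By lemma (\ref{topmodel}) the obstructions of $S^{0,1}$ and of $\xi$ agree in the second ring. By proposition (\ref{comparison}) and lemma (\ref{topmodel}), the map $\alpha$ satisfies the hypothesis of lemma (\ref{units}).

The map $\beta$ is an equivalence modulo $\ell$. This is clear if $H$ is open. Otherwise $H$ is finite and $W_n=(W\cap H)\times\Z$, with transition maps given by multiplication by $\ell$ on the second factor. The fibre of $\beta$ is then $\Sigma^{-1}\bS_\ell^{B(W\cap H)}[1/\ell]$.

By lemma (\ref{units}), applied to $\beta$ and to $\alpha$, it remains to see that the restriction of $\xi$ to $B(W\cap H)$ extends over $\Lambda$. Suppose first that $\ell$ is odd or $-1\notin H$. Then $W\cap H$ is trivial, or infinite cyclic on an element $u\in H_\ell(S)$. In the second case the restriction is $\bS_\ell(u)$, which extends by $(\mathrm C_\ell)$ and (\ref{circle}).

If $\ell=2$ and $-1\in H$, then $W\cap H$ is the product of $\{\pm1\}$ with such a group, and the restriction has the additional factor $S^{\sigma-1}$. By $(\mathrm R_2)$ both $S^\sigma$ and its underlying sphere $S^1$ extend, so this factor extends too.
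\end{proof}

\begin{proof}[Proof of theorem (\ref{main})]
Necessity follows from proposition (\ref{necessary}) and lemma (\ref{odd}).

For sufficiency we first make $\Lambda$ small. Choose finitely many topological generators of each $H_\ell(S)$. The assumed conditions, read through lemma (\ref{odd}) in case (1), give a map from $\Lambda$ to a product $Q$. Its factors are spectra $\gl\bS_\ell$ and $\pic\,\Fun(BC_2,\Sp_\ell)$, finitely many for each $\ell$. The groups $\pi_iQ$ are finite for $i\ge2$, by the finiteness of the stable stems and (P9). So $Q\times_{\tau_{\le1}Q}\tau_{\le1}\Lambda$ is a small grading. It satisfies the same conditions and receives a unital map from $\Lambda$. We may thus replace $\Lambda$ by it.

In case (1), $o_\ell(\Sigma^{0,1}\unit^+)$ is null for odd $\ell$ by proposition (\ref{sufficient}). It is null for $\ell=2$, because the twist is trivial and $2$ acts invertibly on $\slo\Gamma(S,\unit^+)$. Thus $\Sigma^{0,1}\unit^+$ extends over $\Lambda$, and so does $\Sigma^{0,1}\unit^+\times\unit^-$. This is a generator for $\unit[1/2]$, because $\Sigma^{1,1}\unit^-\simeq\unit^-$. Lemma (\ref{rep}) finishes this case.

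In the other cases we show that $S^{0,1}$ extends over $\Lambda$. Proposition (\ref{sufficient}) gives $o_2(S^{0,1})=0$. Let $\ell$ be odd. By lemma (\ref{units}) it is enough that $o_\ell(S^{0,1})$ vanishes in $\Gamma(S,\unit^+)$ and in $\Gamma(S,\unit^-)$. The first holds by proposition (\ref{sufficient}). A real point forces $-1\in H_2(S)$, so in cases (2) and (4) there is none, and $\unit^-=0$. In case (3), $\Sigma^{0,1}\unit^-\simeq\Sigma^{-1}\unit^-$ is the image of $S^{-1}\in\Sp$. The obstruction $o_\ell(S^{-1})$ vanishes in $\bS_\ell$ by $(\mathrm R_\ell)$, and hence in $\bS$ by lemma (\ref{units}).
\end{proof}

\section{Examples}\label{examples}

\subsection{Arithmetic bases}

Both $\Z$ and $\Q$ have a real point and satisfy $H_\ell=\Z_\ell^\times$ for all $\ell$. This gives the gradings which need no hypothesis on $E$ or $S$.

\begin{corollary}\label{optimal}
Let $\Lambda$ be a grading.
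\begin{enumerate}
\item All $E$ with $2$ invertible, over all bases, have $\Lambda$-graded models if and only if the unit $\bS\to j_\ell$ factors through $\Lambda$ for all odd $\ell$.
\item All $E$ over all bases have $\Lambda$-graded models if and only if the sphere over $\Q$ has one. This happens if and only if, for all $\ell$, condition $(\mathrm R_\ell)$ holds and every element of $\pi_0\gl\bS_\ell$ extends over $\Lambda$.
\item In the situation of (2), $\pi_{4k-1}\Lambda$ contains an element of order $w_k/2$ for each $k\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) follow from theorem (\ref{main}) and lemma (\ref{rep}). For (3) let $x$ generate the image of $J$ in $\pi_{4k-1}\bS$. At each prime it generates $\pi_{4k-1}L_{K(1)}\bS$. By (1), the order of its image in $\pi_{4k-1}\Lambda$ has the same odd part as $w_k$.

At the prime $2$ the element $\log_2 5\in\pi_0L_{K(1)}\bS$ extends over $\Lambda$. By (P11) it is $2u+e$, with $u\in\Z_2^\times$ and $e$ in the kernel of $\pi_*L_{K(1)}\bS\to\pi_*KO_2$. This kernel has square zero and contains $x$. So the image of $x$ in $\pi_{4k-1}\Lambda$ maps to $2ux$, whose order is the $2$-part of $w_k/2$.
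\end{proof}

\begin{remark}
Part (2) of theorem (\ref{main}) applies to all bases over $\Z[\sqrt{-1}]$ or over a finite field, since there $H_2$ is torsion free. Over $\F_q$ the condition is that $q\in\pi_0\gl\bS_\ell$ extends over $\Lambda$ for all $\ell\nmid q$. For odd $\ell\nmid q$ we have $n_\ell(\F_q)=v_\ell(q^{\ell-1}-1)-1$. So at such a prime all of $j_\ell$ is needed, unless $\ell$ is a Wieferich prime to the base $q$.
\end{remark}

\subsection{Models graded by the integers}

The classification also gives a criterion for the original conclusion of \cite{Sp} which involves only homotopy groups.

\begin{corollary}
Let $2$ be invertible in $E$. For each odd $\ell$ with $n_\ell(S)<\infty$ suppose that $\pi_{i,0}E$ is uniquely $\ell$-divisible for $i\ge2(\ell-1)(n_\ell(S)+1)-2$. Then $E$ has a $\Z$-graded model.
\end{corollary}

\begin{proof}
Let $\Lambda$ be the pushout of $\bS\leftarrow\tau_{\ge1}\bS\to\bigoplus_{\ell\ne2}\tau_{\ge1}j_\ell$, where the $\ell$-component of the right map is $\ell^{\,n_\ell(S)}$ times the unit. This grading satisfies the condition in theorem (\ref{main})(1). By the proof of that theorem, $\Sigma^{0,1}E^+$ extends over it.

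Fix an odd $\ell$. Put $n=n_\ell(S)$, $q=2(\ell-1)$ and $X=\tau_{\ge1}\bS_\ell$. The $\ell$-part of the obstruction to extending $\Sigma^{0,1}E^+$ over $\Z$ factors through $\ell^n\colon X\to\tau_{\ge1}j_\ell$. So we may assume $n<\infty$.

We now argue as in \cite{Ma}. The Adams $E_2$-term of the sphere vanishes for $0<t-s<qs-2$ \cite{Liu}. Hence the $n$-th stage of a minimal Adams tower of $X$ is $(q(n+1)-2)$-connective, and $\ell^n\cdot\mathrm{id}_X$ factors through it. The homotopy of $\tau_{\ge1}j_\ell$ lies in degrees $\equiv-1\pmod q$. So the obstruction factors through the $\ell$-power torsion spectrum $\tau_{\ge q(n+1)-1}j_\ell$. By assumption every map from this spectrum to $\pic\,\D(E^+)_\caT$ is null.

The prime $2$ and the factor $E^-$ are treated as in the proof of theorem (\ref{main})(1).
\end{proof}

\subsection{Oriented ring spectra}

Let $E$ be the free commutative algebra on the pointed object $\unit\to\Sigma^{-2,-1}\Sigma^\infty\mathbf P^\infty$ of $\SH(\Z)$. It is oriented by construction. Its Betti realization $E_B$ is the universal complex oriented $E_\infty$-ring of \cite{BR} and \cite{HL}. Dyer--Lashof arguments like the one below go back to \cite{HKM} and \cite{BR}.

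\begin{theorem}\label{oriented}
This $E$ has no $\Lambda$-graded model for any grading $\Lambda$ which is bounded above. In particular it is not strongly periodizable.
\end{theorem}

\begin{proof}
Suppose a generator $L$ extends over $\Lambda$. The ring $E_B$ is connective with $\pi_0=\Z$, so $L$ realizes to $\Sigma^aE_B$ for some $a$.

\emph{The case $a\ne0$.} Choose an odd prime $\ell\nmid a$ such that $\pi_i\Lambda=0$ for $i\ge2\ell-3$. The $\ell$-primary part of $\tau_{\ge1}\bS$ maps trivially to $\Lambda$. So the $\ell$-part of the obstruction to extending over $\Z$ is null for $\Sigma^aE_B$, and hence for $\Sigma^2E_B$. For $\Sigma^2E_B$ the twist is trivial, so the other primary parts become null after localizing $E_B$ at $\ell$. We obtain a graded $E_\infty$-ring $\bigoplus_n\Sigma^{2n}(E_B)_{(\ell)}$. Its mod $\ell$ homology is $H_*(E_B)[u^{\pm1}]$, with $u$ spherical of degree $2$.

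The algebra $H_*(E_B)$ is the free algebra with Dyer--Lashof operations on classes $b_i$ of degree $2i$, $i\ge1$. We use the relations of \cite[Chapter III]{BMMS}. We have $Q^1u=u^\ell$, and $Q^2u=yu^\ell$ for some $y\in H_{2(\ell-1)}(E_B)$. The Nishida relation $P^1_*Q^2=Q^1$ gives $P^1_*y=1$. In this degree the derivation $P^1_*$ kills decomposables. So $y\equiv cb_{\ell-1}$ modulo decomposables, with $c\ne0$.

The Adem relation $Q^{2\ell+1}Q^2=0$, the Cartan formula and $Q^1y=0$ give
$$0=Q^{2\ell+1}(yu^\ell)=Q^{\ell+1}(y)\,u^{\ell^2}.$$
But $Q^{\ell+1}y\equiv cQ^{\ell+1}b_{\ell-1}$ is a polynomial generator. This is a contradiction.

\emph{The case $a=0$.} Take any odd $\ell$, and $g\in\mathrm{Gal}(\overline\Q/\Q)$ with $\chi(g)=1+\ell$. Consider stalks of $r_\ell$ with the action of $g$. The stalk $E_\ell$ of $E$ is the completion of $E_B$. The stalk of $L$ is free on a class of degree $0$, on which $g$ acts by some $v\in\Z_\ell^\times$. So it is $E_\ell\otimes\bS_\ell(v)$. Extend scalars along $E_\ell\to\pi_0E_\ell=\Z_\ell$. The eigenvalue argument of proposition (\ref{necessary}) gives $1+\ell\in v^\Z$. Hence $\log_\ell v\ne0$.

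The orientation of $\KGL$ gives an $E_\infty$-map $E\to\KGL$. The stalk of $\KGL$ is $KU_\ell$, and $g$ acts trivially on its $\pi_0=\Z_\ell$. Let $P$ be the Picard spectrum of $KU_\ell$, let $P^{hg}$ be the fibre of $g-1$, and let $\partial\colon\pi_1P\to\pi_0P^{hg}$ be the boundary map. The image of $L$ in $\pi_0P^{hg}$ is $\partial v$. It extends over the $K(1)$-acyclic spectrum $\Lambda$, so it maps to zero in $L_{K(1)}(P^{hg})\simeq\Sigma KU_\ell^{hg}$. By (P11) this means $\partial\log_\ell v=0$. But $\partial$ is injective on $\pi_0KU_\ell$, because $g$ acts trivially there. This is again a contradiction.
\end{proof}

\end{document}
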